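\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\hK}{\widehat{\mathrm{K}}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Ann}{\mathsf{sAnn}_0}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
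\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sTr}{\mathrm{sTr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\Lq}{(\!(q)\!)}

\begin{document}

\title{Super annuli and the Tate curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans showed that positive energy representations of constant super
annuli give models for elliptic cohomology at the Tate curve, for its
differential refinement, and for a variant with modular curvature forms. We give
a short proof of these theorems. It does not classify the unitary
representations, and it does not pass through super paths. The required
concordances are written down directly, by interpolating linearly and averaging
with the adjoint.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
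\tableofcontents

\section{Introduction}

The idea that 2-dimensional supersymmetric field theories should represent
elliptic cohomology goes back to Witten and Segal~\cite{Wit88,Seg88}. The part of
such a theory that is easiest to make precise is its value on annuli. Rotation of
the boundary circle splits the space of states into weight spaces. For a family
of theories over a closed smooth manifold~$M$, these should be the coefficients
of a class in elliptic cohomology at the Tate curve, $\K_\Tate(M)=\K(M)\Lq$.

Stolz and Teichner outlined the construction of this class for their elliptic
objects~\cite[Theorem~1.0.2]{ST04}, and Cheung built a representing space for
$\K_\Tate$ from annular field theories~\cite{Che08}. One dimension lower,
Dumitrescu defined parallel transport for super connections along super
paths~\cite{Dum08}, and Han recovered the Chern character as a partition
function~\cite{Han07}. Berwick-Evans~\cite{BE15a} brought these ideas together
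in a finite-dimensional category $\Ann(M)$ of constant super annuli. His main
theorem says that its representations model the differential refinement of
$\K_\Tate(M)$. Our purpose is to give a simpler proof.

\subsection{Results I: The Tate curve}

Write $\Rep(\Ann(M))$ for the category of positive energy representations. All
definitions are recalled below.

\begin{thm}[{\cite[Theorem~1.1]{BE15a}}]\label{thm:top}
Passing to weight spaces gives a natural isomorphism from the Grothendieck group
of $\Rep(\Ann(M))$ to $\K_\Tate(M)$.
\end{thm}

A representation $\rho$ has a rescaled partition function
$Z(\rho)\in\Omega^\ev_\cl(M)\Lq$. A differential cocycle is a representation
together with a concordance of closed forms starting at $Z(\rho)$. The other end
of this concordance is the character of the cocycle. The main theorem is the
following.

\begin{thm}[{\cite[Theorem~1.4]{BE15a}}]\label{thm:main}
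There is a natural ring isomorphism from the differential Grothendieck group of
$\Rep(\Ann(M))$, formed using $Z$, to $\hK_\Tate(M)=\hK(M)\Lq$. It sends
characters to curvatures.
\end{thm}

\subsection{Results II: Modular characters}

A cocycle of degree $2n$ is one that is linear over the free fermion algebra
$\Fer_{2n}$, has a convergent partition function, and has a modular character.
These form a category $\widehat{\Rep}{}^{2n}_\MF(\Ann(M))$. We deduce the
modular version of the main theorem as well.

\begin{thm}[{\cite[Theorem~1.6]{BE15a}}]\label{thm:MF}
For every $n\in\Z$, the differential Grothendieck group of
$\widehat{\Rep}{}^{2n}_\MF(\Ann(M))$ is naturally isomorphic to
$\hK^{2n}_\MF(M)$.
\end{thm}

The differential string orientation in~\cite[Theorem~1.8]{BE15a} is an
application of this model and of local index theory. We do not revisit it.

\subsection{Relation to earlier proofs}

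The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one~\cite{BE15a}. It first classifies the unitary representations of super paths,
computing adjoints in each form degree modulo~$4$ (\S3.6 there), and then carries
out the classification for annuli (\S5.5). It also classifies concordances of
closed forms rel boundary (\S A.8). With these in hand it forms the quotient by
differential concordance in two stages for paths (\S4.5), and transfers the
answer to annuli (\S6.4).

We retain two ingredients of that proof. One is Stokes' theorem on a square. The
other is the fact that a representation is generated by a super connection, which
we reprove in Lemma~\ref{lem:gen}. The classifications of unitary representations
and of concordances are replaced by two formulas.
\begin{enumerate}
\item Unitarity is the fixed point condition for an affine involution
$\A\mapsto\A^\dagger$ of the generators. So the average $\frac12(\A+\A^\dagger)$
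makes any interpolation unitary. The involution never has to be computed.
\item Formula~\eqref{eq:fill} extends a concordance of representations to a
differential concordance whenever Stokes' theorem allows it.
\end{enumerate}
Any two cocycles with the same invariants are then joined by one explicit
concordance. In particular, we need no stack property and never glue
concordances.

Averaging with the adjoint is a familiar device, used for flat super connections
by Bismut and Lott~\cite{BL95}. The second formula gives a converse, at the level
of cocycles, to the homotopy formula of differential
K-theory~\cite[\S2.2]{FL10}. There is a short argument of a related kind
in~\cite{BE15b}. It concerns super paths, has no unitarity condition, and builds
the Chern--Simons relation into the definition of the cocycles, so neither of the
two steps arises there. The later paper~\cite{BE23} constructs a cocycle map on a
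larger class of field theories, without claiming a bijection.

Our proof also covers three points that~\cite{BE15a} passes over. Generators can
depend on the circumference of the annulus, as they do in~\cite{BE23}.
Isomorphisms of representations have components of positive form degree, unlike
those used to define $\hK$. Lastly, Theorem~\ref{thm:MF} requires representatives
whose partition functions converge.

\subsection{Terminology}

Functions and forms are complex valued, vector bundles are $\Z/2$-graded, and
$\Pi$ reverses parity. For a commutative monoid $C$, we write $C\Lq$ for the
series $\sum q^kc_k$ with $c_k=0$ for $k\ll0$. The letter $N$ stands for $M$ or
$M\times\R$. Pullbacks along projections are left out of the notation, and a
vertical bar denotes pullback to a slice. For a form $\omega$ on $N\times\R$,
with last coordinate~$t$, put
\[
I_t\omega=\int_0^t(\iota_{\partial_t}\omega)(t')\,dt',\qquad
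\int_t\omega=(I_t\omega)|_{t=1}.
\]
The homotopy formula of de~Rham theory reads
\begin{equation}\label{eq:poincare}
\omega-\omega|_{t=0}=dI_t\omega+I_td\omega .
\end{equation}

\subsection{Outline}

Section~\ref{sec:def} contains the definitions. Theorems~\ref{thm:top},
\ref{thm:main} and~\ref{thm:MF} are proved in \S\ref{sec:interp},
\S\ref{sec:diff} and~\S\ref{sec:fer}, respectively. Appendix~\ref{app} recalls
the groups $\hK$, $\hK_\Tate$ and $\hK_\MF$, and states the standard facts that
we quote.

\section{Super annuli, representations and cocycles}\label{sec:def}

This section restates the definitions of~\cite[\S\S2, 5, 6]{BE15a} in
coordinates, and records an elementary description of Grothendieck groups.

\subsection{Constant super annuli}

Let $\HH^{2|1}$ be the closed upper half plane, with coordinates $\tau=x+iy$ and
$\bar\tau=x-iy$, thickened by an odd coordinate~$\theta$. It is a semigroup under
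\begin{equation}\label{eq:law}
(\tau,\bar\tau,\theta)(\tau',\bar\tau',\theta')
=(\tau+\tau',\ \bar\tau+\bar\tau'+i\theta\theta',\ \theta+\theta').
\end{equation}

\begin{defn}
The category $\Ann(N)$ has objects $\R_{>0}\times\Pi TN$. Its algebra of
functions $\OO$ consists of the forms on $N$ that depend smoothly on a
circumference $r>0$, and $d$ denotes the de~Rham differential of~$N$. The
morphisms are $(\R_{>0}\times\HH^{2|1})/\Z\times\Pi TN$, where $\Z$ acts by
$x\mapsto x+r$. Source and target are given by $\src^*f=f$ and
$\tgt^*f=f-\theta\,df$. An annulus of modulus $g\in\HH^{2|1}$ followed by one of
modulus $g'$ has modulus $gg'$.
\end{defn}

A \emph{representation} is a vector bundle $E$ on the objects with an even bundle
map $\rho\colon\src^*E\to\tgt^*E$ that respects units and composition. Regard $E$
as an $\OO$-module. Then $\rho$ is a smooth family of operators on $E$, of period
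$r$ in~$x$, such that
\begin{equation}\label{eq:rep}
\rho(0)=1,\qquad \rho(gg')=\rho(g')\rho(g),\qquad
\rho(g)(fv)=(f+\theta\,df)\,\rho(g)v .
\end{equation}
An isomorphism is an even $\OO$-linear bijection that intertwines these
operators. Since $\tau$ is additive in~\eqref{eq:law}, multiplication by
\[
\chi_k=e^{2\pi ik\tau/r},\qquad k\in\Z,
\]
takes representations to representations. A representation has \emph{weight $k$}
if it equals $\chi_k$ on the \emph{rotations}, meaning the annuli with $y=0$ and
$\theta=0$.

\subsection{Unitarity and positive energy}\label{sec:unitary}

Orientation reversal is an antilinear functor $\sigma$ from $\Ann(N)$ to its
opposite. It acts on $\OO$ by $f\mapsto f^\sigma=(-i)^{\deg f}\bar f$, and on the
functions of morphisms by
\[
(x,y,\theta)\mapsto(-x,y,-i\theta),\qquad \src^*f\mapsto\tgt^*f^\sigma .
\]
Substitution shows that $\sigma$ exchanges source and target,
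reverses~\eqref{eq:law}, fixes $\chi_k$, and squares to the identity.

A \emph{metric} on $E$ is an even biadditive pairing $h\colon E\times E\to\OO$
with
\[
h(fv,w)=f^\sigma h(v,w),\qquad h(v,w)^\sigma=(-1)^{|v||w|}h(w,v),
\]
such that $i^{-|v|}h(v,v)>0$ for the nonzero homogeneous vectors of the reduced
bundle. For example, a hermitian metric on a bundle over $N$ extends to a metric
on its pullback. A metric identifies $\sigma^*E$ with the dual of~$E$. So any
even map $\rho\colon\src^*E\to\tgt^*E$ has an \emph{adjoint}
$\rho^\dagger\colon\src^*E\to\tgt^*E$, namely the transpose of $\sigma^*\rho$. In
symbols,
\[
\rho^\dagger(g)=\rho(\sigma g)^* .
\]
The operation $\dagger$ is an $\R$-linear involution, natural in~$N$. It takes
representations to representations, because $\sigma$ and transposition both
reverse composition. A representation with a metric is \emph{unitary} if
$\rho^\dagger=\rho$.

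Rotations are central and act $\OO$-linearly. Fourier expansion in $x$ therefore
splits a unitary representation into orthogonal subrepresentations $\rho_k$ of
weight~$k$.

\begin{defn}
A unitary representation has \emph{positive energy} if each $\rho_k$ has finite
rank and $\rho_k=0$ for $k\ll0$. These representations form the category
$\Rep(\Ann(N))$.
\end{defn}

The ranks can be read off modulo nilpotents, which is how~\cite{BE15a} states the
condition. As in that paper, a positive energy representation is treated as the
formal sum of the~$\rho_k$. So we only ever work with bundles of finite rank.

\subsection{Differential cocycles}

The annuli with $\theta=0$ have equal source and target, so they close up to tori
and the super trace of $\rho_k$ is defined on them. The \emph{rescaled partition
function} records these traces on a torus of fixed size (see
Remark~\ref{rmk:conventions}):
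\begin{equation}\label{eq:Zdef}
Z(\rho)=\sum_kq^k\,\sTr(\chi_k^{-1}\rho_k)\big|_{r=1,\ \tau=i/2,\ \theta=0}.
\end{equation}
Its coefficients are closed even forms, by~\eqref{eq:Z} below.

\begin{defn}
A \emph{concordance} from $\rho^0$ to $\rho^1$ is an object $\widetilde\rho$ of
$\Rep(\Ann(M\times\R))$ with isomorphisms $\widetilde\rho|_{s=j}\cong\rho^j$ for
$j=0,1$, where $s$ is the coordinate on~$\R$.

A \emph{differential cocycle} on $N$ is a pair $(\rho,\alpha)$ with
$\rho\in\Rep(\Ann(N))$, $\alpha\in\Omega^\ev_\cl(N\times\R)\Lq$ and
$\alpha|_{t=0}=Z(\rho)$. Its \emph{character} is $\alpha|_{t=1}$. A
\emph{differential concordance} between two cocycles on $M$ is a cocycle on
$M\times\R$ that restricts to them at $s=0,1$, up to isomorphism, and whose
character is pulled back from~$M$.
\end{defn}

\subsection{Grothendieck groups}

Let $C$ be a commutative monoid with a submonoid $H$, and suppose that for every
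$c\in C$ there is $\bar c\in C$ with $c+\bar c\in H$. Let $\Gr(C,H)$ be the
abelian group generated by $C$, with the relations $[c]+[c']=[c+c']$ and $[e]=0$
for $e\in H$.

For the \emph{Grothendieck group} of $\Rep(\Ann(M))$, take $C$ to be the
concordance classes under direct sum, with $\bar\rho=\Pi\rho$. For the
\emph{differential Grothendieck group}, take the differential concordance
classes, with $\overline{(\rho,\alpha)}=(\Pi\rho,-\alpha)$. In both cases $H$
consists of the \emph{hyperbolic} classes $c+\bar c$. The product of differential
cocycles is $(\rho\otimes\rho',\alpha\alpha')$.

\begin{lem}\label{lem:groth}
The group $\Gr(C,H)$ is the quotient of $C$ in which $c$ and $c'$ are identified
when $c+e=c'+e'$ for some $e,e'\in H$. Hence
$\Gr(C\Lq,H\Lq)=\Gr(C,H)\Lq$.
\end{lem}

\begin{proof}
The relation is a congruence. The quotient is a group because $\bar c$ is inverse
to $c$, and it has the universal property of $\Gr(C,H)$. For Laurent series,
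choose representatives and the elements $e,e'$ one coefficient at a time, taking
them to be zero for $k\ll0$.
\end{proof}

\section{Interpolating between representations}\label{sec:interp}

Every bundle of finite rank on $\R_{>0}\times\Pi TN$ is isomorphic to the pullback
of a bundle on~$M$. Modulo nilpotents this is homotopy invariance. An isomorphism
modulo nilpotents lifts by a partition of unity, and any lift is invertible. Once
such an isomorphism is chosen in each weight, we say that a positive energy
representation is \emph{carried by} the series $V=\sum q^kV_k$ of bundles on~$M$.
In this section we show that $V$ is the only invariant of concordance.

\begin{prop}\label{prop:interp}
Every Laurent series $V$ of bundles on $M$ carries a positive energy
representation. Any two such representations are the restrictions to $s=0$ and
$s=1$ of a positive energy representation over $M\times\R$ carried by~$V$.
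\end{prop}

\subsection{Generators}

A \emph{generator} on $E$ is an odd operator $\A$ with
$\A(fv)=df\,v+(-1)^{|f|}f\A v$ for $f\in\OO$. On the pullback of a bundle
over~$N$, this is a super connection depending smoothly on~$r$. Generators form
an affine space. The following formula is the one
in~\cite[\S5.5]{BE15a}; compare~\cite{ST04,Dum08}.

\begin{lem}\label{lem:gen}
On a bundle $E$ of finite rank, generators correspond bijectively and naturally
to representations of weight $k$, by
\begin{equation}\label{eq:gen}
\rho=\chi_k\,e^{-2y\A^2}(1+\theta\A).
\end{equation}
\end{lem}

\begin{proof}
Dividing by $\chi_k$, we may assume $k=0$. Then $\rho$ does not depend on $x$,
and~\eqref{eq:law} becomes
$(y,\theta)(y',\theta')=(y+y'-\frac12\theta\theta',\theta+\theta')$. Write
$\rho(0,\theta)=1+\theta\A$ and $\rho(y,0)=U(y)$, so that
$\rho=U(y)(1+\theta\A)$. By~\eqref{eq:rep}, $\A$ is a generator and $U$ is a
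smooth one-parameter semigroup of $\OO$-linear maps. Thus $U(y)=e^{yL}$, the
exponential being taken pointwise in a finite-dimensional algebra. Composing two
annuli with $y=0$ gives
\[
(1-\tfrac12\theta\theta'L)\bigl(1+(\theta+\theta')\A\bigr)
=(1+\theta'\A)(1+\theta\A)=1+(\theta+\theta')\A+\theta\theta'\A^2,
\]
so $L=-2\A^2$. Conversely, the square of a generator $\A$ is $\OO$-linear and
commutes with $\A$. The same identity then shows that~\eqref{eq:gen}
satisfies~\eqref{eq:rep}.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:interp}}

\begin{proof}
We work in one weight $k$ at a time. Fix a metric. Since $\sigma$ preserves the
rotations and fixes $\chi_k$, the involution $\dagger$ preserves weight~$k$. By
Lemma~\ref{lem:gen} it induces an involution $\A\mapsto\A^\dagger$ of the
generators. This involution is affine over~$\R$: indeed $\dagger$ is $\R$-linear,
$\sigma$ preserves the locus $x=y=0$, and $\rho=1+\theta\A$ on that locus. So for
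any generator $\A$, the average
\[
\tfrac12(\A+\A^\dagger)
\]
generates a unitary representation. Averaging is natural in $N$, and it does not
change the generator of a representation that is already unitary.

For the first claim, choose a metric and a connection on $V_k$ and average. For
the second, let $h^j$ and $\A^j$ be the given metrics and generators, pulled back
to $M\times\R$. Put $\lambda=\sin^2(\pi s/2)$, and average the generator
$(1-\lambda)\A^0+\lambda\A^1$ with respect to the metric
$(1-\lambda)h^0+\lambda h^1$. At $s=j$ the result is~$\A^j$.
\end{proof}

\subsection{The Grothendieck group}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
A concordance is carried by bundles on $M$, so its two ends are carried by
isomorphic bundles. With Proposition~\ref{prop:interp}, this identifies the
concordance classes with $C\Lq$, where $C$ is the monoid of isomorphism classes
of $\Z/2$-graded bundles on~$M$. The identification respects $\oplus$ and~$\Pi$.
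Now apply Lemma~\ref{lem:groth}, using that $V\mapsto[V^\ev]-[V^\odd]$ identifies
$\Gr(C,H)$ with $\K(M)$.
\end{proof}

\section{The differential model at the Tate curve}\label{sec:diff}

In this section we determine the differential concordance classes themselves,
before passing to a group. Let $\rho$ be carried by $V$, and from now on let
$\A_k$ denote the generator of $\rho_k$ at $r=1$. It is a super connection
on~$V_k$. By~\eqref{eq:Zdef} and~\eqref{eq:gen},
\begin{equation}\label{eq:Z}
Z(\rho)=\sum_kq^k\,\Ch(\A_k),\qquad \Ch(\A)=\sTr(e^{-\A^2}).
\end{equation}
Let $\VV(M)$ be the monoid of equivalence classes of triples $(V,\A,\beta)$ that
defines $\hK(M)$; see~\S\ref{app:K}.

\begin{thm}\label{thm:monoid}
The formula
\[
\Phi(\rho,\alpha)=\sum_kq^k\Bigl[V_k,\ \A_k,\ \int_t\alpha_k\Bigr]
\]
defines a surjection from the differential cocycles on $M$ to $\VV(M)\Lq$. Two
cocycles have the same image if and only if a differential concordance joins
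them.
\end{thm}

\subsection{Filling a square}

\begin{lem}\label{lem:fill}
Let $z$ be a closed even form on $M\times\R$ with coordinate $s$. Let
$\alpha^0,\alpha^1$ be closed even forms on $M\times\R$ with coordinate $t$, such
that $\alpha^j|_{t=0}=z|_{s=j}$. Put $\beta^j=\int_t\alpha^j$. The following are
equivalent.
\begin{enumerate}
\item There is a closed even form $\widetilde\alpha$ on $M\times\R^2$ with
$\widetilde\alpha|_{t=0}=z$ and $\widetilde\alpha|_{s=j}=\alpha^j$, such that
$\widetilde\alpha|_{t=1}$ is pulled back from~$M$.
\item The form $\beta^1-\beta^0+\int_sz$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1) and put $b=\int_t\widetilde\alpha$. By~\eqref{eq:poincare} we have
$db=\widetilde\alpha|_{t=1}-z$, so $\int_sdb=-\int_sz$.
Applying~\eqref{eq:poincare} to $b$ in the variable $s$ gives
$\beta^1-\beta^0=d\int_sb-\int_sz$.

Conversely, let the form in (2) be $d\gamma$ with $\gamma$ even, and put
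$b=\beta^0-I_sz+d(s\gamma)$. Then $b|_{s=j}=\beta^j$, and
$z+db=z|_{s=0}+d\beta^0$ is pulled back from~$M$. The forms
$c^j=I_t\alpha^j-t\beta^j$ vanish at $t=0$ and $t=1$. Set
\begin{equation}\label{eq:fill}
\widetilde\alpha=z+d\bigl(tb+(1-s)c^0+sc^1\bigr).
\end{equation}
This restricts to $z$ at $t=0$, to $z+db$ at $t=1$, and to
$z|_{s=j}+dI_t\alpha^j=\alpha^j$ at $s=j$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:monoid}}

\begin{proof}
We argue in each weight and drop the index~$k$. In the weights $k\ll0$, where all
the data vanish, every choice is taken to be zero. Let $(\rho^j,\alpha^j)$, for
$j=0,1$, be cocycles with triples $(V^j,\A^j,\beta^j)$.

Suppose that $(\widetilde\rho,\widetilde\alpha)$ is a differential concordance
between them. Let $\widetilde\rho$ be carried by $W$, with generator
$\widetilde\A$ at $r=1$. At $r=1$ the isomorphism
$\widetilde\rho|_{s=j}\to\rho^j$ is an even invertible element of
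$\Omega^\bullet(M;\Hom(W,V^j))$. Write it as $\phi_j(1+\nu_j)$, where $\phi_j$ is
a bundle isomorphism and $\nu_j$ has positive form degree. Conjugate
$\widetilde\A$ by the unipotent element $1+(1-s)\nu_0+s\nu_1$. The result has the
same Chern form, and restricts to $\phi_j^*\A^j$ at $s=j$. Therefore
\[
\int_s\Ch(\widetilde\A)=\CS(\phi_0^*\A^0,\phi_1^*\A^1)
\]
modulo exact forms. By Lemma~\ref{lem:fill}, $\phi_1\phi_0^{-1}$ is an
equivalence of the two triples. For a constant concordance, this also shows that
$\Phi$ does not depend on how $\rho$ is identified with a representation carried
by~$V$.

Suppose next that the triples are equivalent. We may then assume $V^0=V^1$ and
$\beta^0=\beta^1+\CS(\A^0,\A^1)$ modulo exact forms.
Proposition~\ref{prop:interp} gives a concordance $\widetilde\rho$ whose
generator restricts to $\A^j$ at $s=j$, so that
$\int_s\Ch(\widetilde\A)=\CS(\A^0,\A^1)$. Lemma~\ref{lem:fill} extends
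$\widetilde\rho$ to a differential concordance.

Finally, take any triple $(V,\A',\beta')$. By Proposition~\ref{prop:interp}, $V$
carries a unitary representation $\rho$, with generator $\A$ at $r=1$. Let
$\beta$ represent $\beta'+\CS(\A,\A')$. The cocycle $(\rho,\Ch(\A)+d(t\beta))$
has triple $(V,\A,\beta)$, which is equivalent to the given one.
\end{proof}

\subsection{The differential Grothendieck group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\Phi$ is natural and additive, and it commutes with $c\mapsto\bar c$. By
Theorem~\ref{thm:monoid} and Lemma~\ref{lem:groth}, it induces an isomorphism
onto $\hK(M)\Lq$.

Write $\alpha=z+dB$, where $z=Z(\rho)$ and $B=I_t\alpha$, and put
$\beta=B|_{t=1}$. The character of $(\rho,\alpha)$ is $z+d\beta$, which is the
curvature of $\Phi(\rho,\alpha)$. Given a second cocycle, $\rho\otimes\rho'$ has
generator $\A\otimes1+1\otimes\A'$, and
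\[
\alpha\alpha'=zz'+d(Bz'+zB'+B\,dB').
\]
By~\eqref{eq:poincare}, $\int_t\alpha\alpha'=\beta z'+z\beta'+\beta\,d\beta'$
modulo exact forms. This is the product~\eqref{eq:product}.
\end{proof}

\begin{rmk}\label{rmk:conventions}
We compare our conventions with those of~\cite{BE15a}. In \S6.3 of that paper,
$Z$ is obtained by dilating a torus of height $y$ to height~$1$, which multiplies
$j$-forms by $y^{j/2}$, and then writing $q^kf$ for $\chi_ky^{j/2}f$.
By~\eqref{eq:gen} this gives $\sum q^k\sTr(e^{-2\A_k^2})$, with the generators
taken at circumference $r/y$. They are treated there as independent of $r$, and
the factor~$2$ is dropped in the final definition. The outcome is
exactly~\eqref{eq:Z}. Keeping the~$2$ would only change the normalization of
$\Ch$ in the definition of~$\hK$. On triples with ordinary connections, which
represent every class, that change is undone by rescaling the forms of each
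degree.

The metrics used in~\cite{BE15a} are those extended from~$N$. Unwinding
\S\ref{sec:unitary} gives
$d\,h(v,w)=i\,h(\A v,w)+(-1)^{|v|}h(v,\A^\dagger w)$. For such metrics,
$\A=\A^\dagger$ is the sign rule modulo~$4$ of~\cite[\S3.6]{BE15a}; we have not
used this. Our constructions preserve these metrics and preserve independence
of~$r$. So the theorems hold, with the same proofs, if either restriction is
imposed.
\end{rmk}

\section{Free fermions and modular characters}\label{sec:fer}

In this section we deduce Theorem~\ref{thm:MF} from Theorem~\ref{thm:main}. The
only effect of the fermions is to multiply partition functions by a unit of
$\Z\Lq$.

\subsection{Fermion linear representations}

Fix $n\in\Z$ and put $U_m=\CC^{2|n|}$ for $m\ge1$. The algebra $\Fer_{2n}$
of~\cite[\S6]{ST11} and~\cite[\S7.3]{BE15a} is the restricted tensor product of
$\Cl_{2n}$ with the Clifford algebras of the hyperbolic spaces $U_m\oplus U_m^*$.
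An annulus $g$ acts trivially on $\Cl_{2n}$, by $\chi_m$ on $U_m$, and by
$\chi_{-m}$ on~$U_m^*$. Each factor is a matrix $*$-algebra. The $m$th is
$\End(F_m)$ with $F_m=\Lambda^\bullet U_m$, and $\Cl_{2n}=\End(F_0)$ for the
spinor module~$F_0$. The chirality element $\Gamma\in\Cl_{2n}$ is normalized to
have super trace~$1$ on~$F_0$.

\begin{defn}
A positive energy representation is \emph{$\Fer_{2n}$-linear} if it is equipped
with a fiberwise $*$-action of $\Fer_{2n}$ such that
\begin{equation}\label{eq:fer}
\rho(g)\,a=g(a)\,\rho(g),\qquad a\in\Fer_{2n}.
\end{equation}
Its partition function is given by~\eqref{eq:Zdef} with $\Gamma$ inserted in the
super trace. A $\Fer_{2n}$-linear differential cocycle $(\rho,\alpha)$ has
\emph{degree $2n$} if $Z(\rho)$ converges for $0<|q|<1$ and the character lies in
the space $\Omega^{2n}_\MF(M)$ of~\S\ref{app:K}.
\end{defn}

The cocycles of degree $2n$ form the full subcategory
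$\widehat{\Rep}{}^{2n}_\MF(\Ann(M))$ of the $\Fer_{2n}$-linear cocycles. As
in~\cite[\S7.5]{BE15a}, the series $\alpha$ is formal, and differential
concordances and hyperbolic classes are those of the ambient category.

Let $F=F_0\otimes\Lambda^\bullet(\bigoplus_{m\ge1}U_m)$ be the Fock module, with
$U_m$ in weight $m$ and all generators zero. It is a $\Fer_{2n}$-linear
representation over a point, with partition function
\[
u=\prod_{m\ge1}(1-q^m)^{2|n|}.
\]
This series is a unit of $\Z\Lq$ and converges for $|q|<1$. The next lemma is the
standard uniqueness of the Fock module, in families. It takes the place of the
projective Morita equivalence in~\cite[\S7.4]{BE15a}.

\begin{lem}\label{lem:fock}
The functor $\rho\mapsto F\otimes\rho$ is an equivalence, natural in $N$, from
$\Rep(\Ann(N))$ to the $\Fer_{2n}$-linear representations. It satisfies
$Z(F\otimes\rho)=uZ(\rho)$.
\end{lem}

\begin{proof}
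Let $e_0$ be the orthogonal projection onto an even line in $F_0$, and let $e_m$
be the orthogonal projection onto $\Lambda^0U_m\subset F_m$. These elements of
$\Fer_{2n}$ commute and are fixed by annuli. So if $E$ is a $\Fer_{2n}$-linear
representation, then $W_l=e_0\cdots e_lE$ is a unitary subrepresentation. As for
any $*$-module over a matrix algebra, the action gives an isometric isomorphism
\[
F_0\otimes\dots\otimes F_l\otimes W_l\to E .
\]
It intertwines the annuli by~\eqref{eq:fer}. The weights of $E$ are bounded below
and $U_m^*$ lowers weights by~$m$. Hence in any fixed weight, $e_m=1$ for large
$m$, and the left side is independent of $l$ for large~$l$. Thus
$E\cong F\otimes W$ with $W=\bigcap_lW_l$, and $E\mapsto W$ is an inverse
functor. The last claim holds because super traces are multiplicative.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:MF}}

\begin{proof}
By Lemma~\ref{lem:fock}, the assignment
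$(\rho,\alpha)\mapsto(F\otimes\rho,u\alpha)$ is a bijection on differential
concordance classes. By Theorem~\ref{thm:main}, the map
\[
(F\otimes\rho,u\alpha)\mapsto u\,\Phi(\rho,\alpha)
\]
therefore identifies the differential Grothendieck group of all
$\Fer_{2n}$-linear cocycles with $\hK_\Tate(M)$. It sends characters to
curvatures. The cocycles of degree $2n$ are closed under sums and under
$c\mapsto\bar c$, and they include every hyperbolic cocycle. By
Lemma~\ref{lem:groth} their Grothendieck group injects into $\hK_\Tate(M)$, and
its image lies in $\hK^{2n}_\MF(M)$.

It remains to represent a given $\xi\in\hK^{2n}_\MF(M)$ by a cocycle with
convergent partition function. Write $\K(M)$ as a finite direct sum of cyclic
groups with generators~$\kappa_j$. By Proposition~\ref{prop:interp}, each
$\kappa_j$ is represented by a unitary representation $\pi_j$ of weight zero. The
class in $\K(M)\Lq$ underlying $u^{-1}\xi$ is $\sum_jf_j\kappa_j$ with
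$f_j\in\Z\Lq$. When $\kappa_j$ is torsion, we choose $f_j$ with bounded
coefficients. The Chern characters of the other $\kappa_j$ are linearly
independent, and the curvature of $\xi$ has cohomology class
$\sum_juf_j\Ch(\kappa_j)$. So for these $j$, the series $uf_j$ is a finite linear
combination of modular forms. In both cases $uf_j$ converges for $0<|q|<1$.

Put $\rho=\bigoplus_jf_j\pi_j$, where $q^k\pi_j$ means $\chi_k\pi_j$ and a minus
sign means~$\Pi$. Then $Z(F\otimes\rho)=\sum_juf_jZ(\pi_j)$ converges. The classes
$u^{-1}\xi$ and $\Phi(\rho,Z(\rho))$ have the same image in $\K(M)\Lq$, so their
difference is $[0,0,\beta]$ for some $\beta\in\Omega^\odd(M)\Lq$. With
$\alpha=Z(\rho)+d(t\beta)$, the cocycle $(F\otimes\rho,u\alpha)$ has degree $2n$
and represents~$\xi$.
\end{proof}

\appendix

\section{Background on differential K-theory}\label{app}

\subsection{Chern and Chern--Simons forms}

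We use the following facts about a super connection $\A$ on a bundle $V$ of
finite rank~\cite{Qui85}. The form $\Ch(\A)=\sTr(e^{-\A^2})$ is closed, even and
natural. It is additive and multiplicative, and changes sign under~$\Pi$. By
cyclicity of the super trace, it is unchanged when $\A$ is conjugated by an even
invertible $\End(V)$-valued form. Its cohomology class is the Chern character of
$[V^\ev]-[V^\odd]$, up to a nonzero constant in each degree.

Given super connections $\A^0,\A^1$ on $V\to M$, choose a super connection
$\widetilde\A$ on the pullback of $V$ to $M\times\R$ with
$\widetilde\A|_{s=j}=\A^j$. The Chern--Simons form is
\[
\CS(\A^0,\A^1)=\int_s\Ch(\widetilde\A)\ \in\ \Omega^\odd(M)/d\Omega^\ev(M).
\]
To see that it is independent of $\widetilde\A$, join two choices by a straight
line and apply Stokes' theorem.

In \S\ref{sec:fer} only, we also use that $\K(M)$ is finitely generated and that
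the Chern character gives an isomorphism
$\K(M)\otimes\CC\cong\mathrm{H}^\ev(M;\CC)$~\cite{AH61}.

\subsection{The differential groups}\label{app:K}

We take the same definitions as~\cite[\S A.9]{BE15a}, which follows
Klonoff~\cite{Klo08}. A \emph{triple} $(V,\A,\beta)$ consists of a bundle on $M$,
a super connection on it, and a class $\beta\in\Omega^\odd(M)/d\Omega^\ev(M)$. An
\emph{equivalence} from $(V,\A,\beta)$ to $(V',\A',\beta')$ is a bundle
isomorphism $\phi\colon V\to V'$ with
\[
\beta=\beta'+\CS(\A,\phi^*\A').
\]
The equivalence classes form a monoid $\VV(M)$ under direct sum, with
$\overline{(V,\A,\beta)}=(\Pi V,\Pi\A,-\beta)$. Then $\hK(M)=\Gr(\VV(M),H)$,
where $H$ again consists of the classes $c+\bar c$. The \emph{curvature} of a
triple is $\Ch(\A)+d\beta$, and the product of two triples is
\begin{equation}\label{eq:product}
\bigl(V\otimes V',\ \A\otimes1+1\otimes\A',\
\beta\,\Ch(\A')+\Ch(\A)\,\beta'+\beta\,d\beta'\bigr).
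\end{equation}
The kernel of $\hK(M)\to\K(M)$ consists of the classes $[0,0,\beta]$. Indeed, if
$V$ vanishes in $\K(M)$, then after adding a hyperbolic triple we may assume
$V=W\oplus\Pi W$. Any triple on such a bundle is equivalent to a hyperbolic one
plus some $(0,0,\beta)$.

Finally, $\hK_\Tate(M)=\hK(M)\Lq$. Let
$\Omega^{2n}_\MF(M)\subset\Omega^\ev_\cl(M)\Lq$ be spanned by the products of a
closed $2j$-form with the $q$-expansion of a weakly holomorphic modular form of
weight $j-n$, for $j\ge0$. The group $\hK^{2n}_\MF(M)$ consists of the classes in
$\hK_\Tate(M)$ whose curvature lies in $\Omega^{2n}_\MF(M)$.

\begin{thebibliography}{BE15b}

\bibitem[AH61]{AH61}
M.~F. Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces},
Proc. Sympos. Pure Math., vol.~3, Amer. Math. Soc., 1961, pp.~7--38.

\bibitem[BE15a]{BE15a}
D.~Berwick-Evans, \emph{Topological $q$-expansion and the supersymmetric sigma
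model}, arXiv:1510.06464.

\bibitem[BE15b]{BE15b}
D.~Berwick-Evans, \emph{Twisted equivariant differential K-theory from gauged
supersymmetric mechanics}, arXiv:1510.07893.

\bibitem[BE23]{BE23}
D.~Berwick-Evans, \emph{How do field theories detect the torsion in topological
modular forms?}, arXiv:2303.09138.

\bibitem[BL95]{BL95}
J.-M. Bismut and J.~Lott, \emph{Flat vector bundles, direct images and higher
real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

\bibitem[Che08]{Che08}
P.~Cheung, \emph{Supersymmetric field theories and cohomology}, arXiv:0811.2267.

\bibitem[Dum08]{Dum08}
F.~Dumitrescu, \emph{Superconnections and parallel transport}, Pacific J. Math.
\textbf{236} (2008), 307--332.

\bibitem[FL10]{FL10}
D.~S. Freed and J.~Lott, \emph{An index theorem in differential K-theory}, Geom.
Topol. \textbf{14} (2010), 903--966.

\bibitem[Han07]{Han07}
F.~Han, \emph{Supersymmetric QFT, super loop spaces and Bismut--Chern character},
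arXiv:0711.3862.

\bibitem[Klo08]{Klo08}
K.~R. Klonoff, \emph{An index theorem in differential K-theory}, Ph.D. thesis,
University of Texas at Austin, 2008.

\bibitem[Qui85]{Qui85}
D.~Quillen, \emph{Superconnections and the Chern character}, Topology \textbf{24}
(1985), 89--95.

\bibitem[Seg88]{Seg88}
G.~Segal, \emph{Elliptic cohomology}, S\'eminaire Bourbaki, Exp.~695,
Ast\'erisque \textbf{161--162} (1988), 187--201.

\bibitem[ST04]{ST04}
S.~Stolz and P.~Teichner, \emph{What is an elliptic object?}, Topology, geometry
and quantum field theory, London Math. Soc. Lecture Note Ser., vol.~308,
Cambridge Univ. Press, 2004, pp.~247--343.

\bibitem[ST11]{ST11}
S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized
cohomology}, Proc. Sympos. Pure Math., vol.~83, Amer. Math. Soc., 2011,
pp.~279--340.

\bibitem[Wit88]{Wit88}
E.~Witten, \emph{The index of the Dirac operator in loop space}, Elliptic curves
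and modular forms in algebraic topology, Lecture Notes in Math., vol.~1326,
Springer, 1988, pp.~161--181.

\end{thebibliography}

\end{document}
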